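\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\dbar{\bar\partial}
\newcommand\ddb{i\partial\bar\partial}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Ric{Ric}

\begin{document}
\title[Forms without nearly real zeros]{Low-rank sum-of-squares representations of forms without nearly real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert found that positive forms need not be sums of squares. We show that in large degree this can only be caused by complex zeros that are nearly real. A positive form of degree $2d$ in $n+1$ variables with no zero within distance $C_n\sqrt{(\log d)/d}$ of real projective space is a sum of squares of forms. This distance is optimal up to the logarithm. On every smooth real projective variety of dimension $m$, all positive forms of sufficiently large degree without zeros in a given neighborhood of the real points are sums of squares. No denominators are used. The number of squares is $O(m^62^m)$, independently of the degree, and at least $2^m$ are necessary.
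\end{abstract}
\maketitle

\section*{Introduction}
Which positive polynomials are sums of squares? Hilbert \cite{Hilbert} determined the degrees and numbers of variables for which all of them are. Blekherman, Smith, and Velasco \cite{BSV} identified his list as part of the classification of varieties of minimal degree. On such a variety $X$, Blekherman, Plaumann, Sinn, and Vinzant \cite{BPSV} proved that $\dim(X)+1$ squares suffice, and Hanselka and Sinn \cite{HS} completed the count of these shortest representations.

In large degree, this picture breaks down. By \cite{BSV}, a smooth projective variety with real points carries positive forms of every large even degree that are not sums of squares, unless it is a rational curve. For the forms that are sums of squares, the number of summands needed grows with the degree, already for ternary forms \cite{SchLength}. The general theorems that remain all pay with a denominator or a higher degree. Pfister \cite{Pfister} writes a positive polynomial in $m$ variables as a sum of $2^m$ squares of rational functions. Reznick \cite{Reznick} multiplies a positive form by a power of $x_0^2+\dots+x_n^2$. Scheiderer \cite{SchProj} showed that powers of any nonconstant positive form will do, also on projective varieties. See \cite{BGH,ZG} for recent bounds on the increase of degree in Putinar's theorem.

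We show that no multiplier is needed when the degree is large compared with the inverse distance of the complex zeros from the real points. Moreover, the number of squares is then bounded in terms of the dimension alone. For $z\in\P^n(\C)$ put
\[
t(z)\ =\ \min\bigl\{\|y\|/\|x\| \ :\ z=[x+iy],\ x,y\in\R^{n+1}\bigr\}\ \in\ [0,1].
\]
The minimum is attained with $x\perp y$, and $t(z)$ is comparable to the distance from $z$ to $\P^n(\R)$. A form $f$ of even degree on a real variety $X\subset\P^n$ is \emph{positive} if $f>0$ on $X(\R)$. Its \emph{width} is
\[
\delta(f)\ =\ \min\{t(z)\ :\ z\in X(\C),\ f(z)=0\}.
\]
Throughout, $r(m)=9(m+1)^6\,2^m$. Our first main result concerns Hilbert's original setting.

\begin{Thm*}[Theorem~\ref{thm:forms} and Example~\ref{exm:sharp}]
For every $n$ there is a constant $C$ such that every positive form $f\in\R[x_0,\dots,x_n]$ of degree $2d\ge4$ with
\[
\delta(f)\ \ge\ C\sqrt{\frac{\log d}{d}}
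\]
is a sum of $r(n)$ squares of real forms of degree $d$. For $n\ge2$ there is $c>0$ such that, for every $d\ge3$, some positive form of degree $2d$ and width at least $c/\sqrt d$ is not a sum of squares.
\end{Thm*}

There is no separate assumption on the size of $f$: the ratio of its maximum and minimum on the sphere may be exponential in $d$. The second main result extends the statement to all smooth varieties.

\begin{Thm*}[Theorem~\ref{thm:varieties}]
Let $X\subset\P^n$ be a smooth irreducible real variety of dimension $m$ with a real point, and let $\delta>0$. For all sufficiently large $d$, every positive form $f\in\R[X]_{2d}$ of width at least $\delta$ is a sum of $r(m)$ squares of forms in $\R[X]_d$.
\end{Thm*}

For $\delta<1$, the number $r(m)$ cannot be replaced by anything less than $2^m$ (Remark~\ref{rem:lower}). So it is optimal up to a polynomial factor.

The width of a product is the least width of a factor. Hence the theorem contains those of Reznick and Scheiderer for positive forms on smooth varieties, and adds a bound on the number of squares. It also shows that powers play no special role there: all long products from a compact family of nonconstant positive forms are sums of squares (Corollary~\ref{cor:products}). On $\P^n$ we obtain polynomial bounds, for instance for the odd powers of a positive form that are sums of squares (Corollary~\ref{cor:powers}). On the torus we obtain a Fej\'er--Riesz theorem in several variables with no increase of degree (Corollary~\ref{cor:torus}).

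As in \cite{Hilbert} and \cite{BPSV}, the proof rests on the surjectivity of the differential of the map $(p_i)\mapsto\sum p_i^2$. Outside minimal degree, base-point-freeness does not guarantee this. We construct a special point $P$ at which the differential is surjective with good bounds, using Skoda's division theorem and an ideal found by Fr\"oberg, Ottaviani, and Shapiro \cite{FOS}. The main point is to arrange that $\sum P_i^2$ is much smaller than $\sum|P_i|^2$ away from the real points. In one variable this is achieved by choosing one zero of $f$ from each conjugate pair. In several variables the zero set of $f$ is usually irreducible, but it can be divided unevenly between conjugate points after it has been smoothed (Lemma~\ref{lem:split}).

Analytic methods were used for Hermitian sums of squares with multipliers by Quillen \cite{Quillen} and by Catlin and D'Angelo \cite{CD}. Potential theory enters the related problem of positivity of coefficients in \cite{BE}.

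We do not treat singular varieties, and the degree in Theorem~\ref{thm:varieties} comes from a compactness argument. On $\P^n$, we expect the following.

\begin{Conj}
For every $n$ there is a constant $C$ such that every positive form of degree $2d$ in $n+1$ variables of width at least $C/\sqrt d$ is a sum of squares.
\end{Conj}

\section{A criterion for short sum-of-squares representations}
Let $X\subset\P^n$ be a smooth irreducible real variety of dimension $m\ge1$ with $X(\R)\neq\emptyset$. We identify $X$ with the connected complex manifold $X(\C)$ and write $\sigma$ for complex conjugation. Put $V_k=H^0(X,\mathcal O(k))$. For $p\in V_k$ let
\[
p^*(z)=\overline{p(\bar z)},\qquad |p|([z])=\frac{|p(z)|}{\|z\|^k}.
\]
We call $p$ \emph{real} if $p=p^*$. For large $k$, the real elements of $V_k$ form $\R[X]_k$. For tuples of sections we write $|p|=(\sum|p_i|^2)^{1/2}$ and $p\cdot p'=\sum p_ip_i'$.

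Distances and integrals refer to the Fubini--Study form $\omega=\ddb\log\|z\|$. A function $\psi$ on $X$ is \emph{$\omega$-psh} if $\psi+\log\|z\|$ is plurisubharmonic on the punctured cone over $X$. An example is $\frac1k\log|p|$ for $0\ne p\in V_k$. Given $A\ge1$ and an integer $d\ge2$, a \emph{weight} is an $\omega$-psh function $\psi$ with $|\psi|\le A\log d$ that is Lipschitz with constant $d^A$.

Fix real linear forms $y_0,\dots,y_m$ without common zero on $X$, and let $Q=\sum y_i^2$. Put $U_\delta=\{z\in X: t(z)<\delta\}$. Choose $0<\delta_0\le 1/20$ such that $Q$ has no zero on the closure of $U_{\delta_0}$, and such that $X(\R)$ is a deformation retract of $U_\delta$ for all $\delta\le\delta_0$. The latter is possible because $t^2$ has a nondegenerate minimum along the submanifold $X(\R)$. Finally, let $J=(m+1)^2$.

\begin{Thm}\label{thm:criterion}
For every $A\ge1$ there is a constant $C_0=C_0(X,A)$ with the following property. Let $d\ge C_0$, let $f\in\R[X]_{2d}$ be positive, and put $u=\frac1{2d}\log|f|$. Let $d^{-A}\le\delta\le\delta_0$ and $\tau\ge C_0(\log d)/d$. Suppose that $w,\theta_1,\dots,\theta_J$ are real functions on $X$ with $w\circ\sigma=w$ and $\theta_\nu\circ\sigma=-\theta_\nu$, such that all $w\pm\theta_\nu$ are weights and
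\begin{itemize}
\item[(i)] $u\le w$ on $X$,
\item[(ii)] $w\le u+\tau$ on $U_\delta$,
\item[(iii)] $\max_\nu|\theta_\nu|\ge3\tau$ outside $U_{\delta/2}$.
\end{itemize}
Then $f$ is a sum of $r(m)$ squares of forms in $\R[X]_d$.
\end{Thm}

The proof is given at the end of this section. It plays errors of size $e^{-d\tau}$ against losses that are polynomial in $d$. We therefore write $a\lesssim b$ if $a\le d^Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Here $C$ depends only on $X$, on $A$, and on the exponents implicit in the hypotheses of the statement at hand. For a weight $\psi$ and a section or tuple $p$ of degree $k$, put
\[
\|p\|_\psi\ =\ \max_X\,|p|e^{-k\psi}.
\]
Fix an integer $k_0>m$ with $2(k_0-m)\omega+\Ric(\omega)\ge\omega$. The first lemma collects standard consequences of the $L^2$ theory.

\begin{Lem}\label{lem:L2}
Let $\psi$ be a weight and let $k_0\le k\le 2d$.
\begin{itemize}
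\item[(a)] For $p\in V_k$ we have $\|p\|_\psi\lesssim\int|p|e^{-k\psi}$, and $|p|e^{-k\psi}$ is Lipschitz with constant $\lesssim\|p\|_\psi$.
\item[(b)] For every smooth section $s$ of $\mathcal O(k)$ there is $p\in V_k$ with
$\int|s-p|^2e^{-2k\psi}\lesssim\int|\dbar s|^2e^{-2k\psi}$.
\item[(c)] For every $z\in X$ there is $p\in V_k$ with $|p|(z)=e^{k\psi(z)}$ and $\int|p|^2e^{-2k\psi}\lesssim1$.
\item[(d)] Let $g=(g_1,\dots,g_h)$ be a tuple in $V_l$ with $|g|\approx e^{l\psi}$, and suppose that $k\ge(m+2)l+k_0$. Then every $p\in V_k$ can be written as $\sum g_ip_i$ with $p_i\in V_{k-l}$ and $\|p_i\|_\psi\lesssim\|p\|_\psi$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) In local coordinates, $|p|e^{-k\psi}$ is the modulus of a holomorphic function times $e^{-k\psi'}$, where $\psi'$ is Lipschitz with constant $O(d^A)$. So $k\psi'$ varies by $O(1)$ on balls of radius comparable to $d^{-A-1}$. Apply the mean value inequality and Cauchy's estimate on such balls.

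(b) We use H\"ormander's theorem in the following form \cite[Chapter 5]{Demailly}. Let a line bundle on $X$ have a possibly singular Hermitian metric whose curvature $\Theta$ satisfies $\Theta+\Ric(\omega)\ge\omega$. Then every square-integrable $\dbar$-closed $(0,1)$-form $\alpha$ with values in it equals $\dbar v$ for some $v$ with $\int|v|^2\le\int|\alpha|^2$. This applies to the metric $|\cdot|^2e^{-2(k-k_0)\psi}$ on $\mathcal O(k)$. Take $\alpha=\dbar s$ and $p=s-v$, and note that $e^{k_0\psi}\approx1$.

(c) The function $\gamma(z')=\log\frac{\|z\wedge z'\|}{\|z\|\|z'\|}\le0$ is $\omega$-psh. By the choice of $k_0$, we may therefore multiply the metric in (b) by $e^{-2m\gamma}$. Let $y$ be a linear form with $|y|(z)=1$ and $|y|\le1$. Let $\chi$ be a cutoff function with $|d\chi|\lesssim1$ that equals one on the ball of radius $d^{-A-1}$ around $z$ and is supported in the ball of twice that radius. For $s=e^{k\psi(z)}\chi y^k$ we obtain $v$ with $\dbar v=\dbar s$ and $\int|v|^2e^{-2k\psi-2m\gamma}\lesssim1$. Near $z$, the section $v$ is holomorphic and $e^{-2m\gamma}$ is not integrable. So $v(z)=0$, and $p=s-v$ has the required properties.

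(d) We use Skoda's theorem \cite{Skoda} in the following form; see \cite[Theorem 1.1 and the proof of Theorem 2.4]{Siu}. Let $E$ be a line bundle with a possibly singular metric of semipositive curvature, and let $p$ be a holomorphic section of $K_X\otimes E\otimes\mathcal O((m+2)l)$. Then $p=\sum g_ip_i$ with holomorphic sections $p_i$ satisfying
\[
\int|p_i|^2|g|^{-2(m+1)}\ \le\ (m+1)\int|p|^2|g|^{-2(m+2)},
\]
provided that the right side is finite. Take $E=K_X^{-1}\otimes\mathcal O(k-(m+2)l)$, with its standard metric multiplied by $e^{-2(k-(m+2)l-k_0)\psi}$. The inequality becomes $\int|p_i|^2e^{-2(k-l)\psi}\lesssim\int|p|^2e^{-2k\psi}$, and (a) finishes the proof.
\end{proof}

Every weight can be realized by $m+1$ sections.

\begin{Lem}\label{lem:select}
Let $\psi$ be a weight and let $k_0\le k\le2d$.
\begin{itemize}
\item[(a)] Let $g=(g_1,\dots,g_h)$ be a tuple in $V_k$ with $h\lesssim1$ and $|g|\approx e^{k\psi}$. Then there are unit vectors $c_0,\dots,c_m\in\C^h$ such that the sections $a_i=c_i\cdot g$ satisfy $|a|\approx e^{k\psi}$.
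\item[(b)] There is a tuple $a=(a_0,\dots,a_m)$ in $V_k$ with $|a|\approx e^{k\psi}$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Choose the $c_i$ independently and uniformly on the unit sphere. The function $b=|a|e^{-k\psi}$ always satisfies $b\lesssim1$. By Lemma~\ref{lem:L2}(a) it has a Lipschitz constant $1\le\Lambda\lesssim1$ that does not depend on the $c_i$. Let $0<\eps<1$. At a fixed point of $X$, the event $|a_i|\le\eps|g|$ has probability at most $h\eps^2$. Hence the event $b\le\eps$ has probability $\lesssim\eps^{2m+2}$. Since $X$ has real dimension $2m$, it has an $\eps/(2\Lambda)$-net with $\lesssim\eps^{-2m}$ points. The probability that $b\le\eps$ somewhere on the net is thus $\lesssim\eps^2$. This is less than one when $\eps$ is a suitable fixed negative power of $d$. Then some choice of the $c_i$ gives $b\ge\eps/2$ on all of $X$.

(b) Let $g$ be an orthonormal basis of $V_k$ for $\int|p|^2e^{-2k\psi}$. Then $|g|(z)$ is the maximum of $|p|(z)$ over all $p$ of norm one. So $|g|\approx e^{k\psi}$ by Lemma~\ref{lem:L2}(a),(c). Now apply (a).
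\end{proof}

From now on, let $w$ and $\theta_\nu$ be as in Theorem~\ref{thm:criterion}, and put
\[
\varphi\ =\ w+\max_\nu|\theta_\nu|.
\]
As the maximum of the weights $w\pm\theta_\nu$, this is a $\sigma$-invariant weight. We next construct a sum of squares whose size is governed by $w$, while its differential is surjective with bounds for the larger weight $\varphi$.

\begin{Prop}\label{prop:P}
For $d$ sufficiently large in terms of $X$, there is a tuple $P$ of at most $r(m)-m-1$ real elements of $V_d$ with the following properties.
\begin{itemize}
\item[(a)] $|P\cdot P|\lesssim e^{2dw}$ on $X$.
\item[(b)] Every real $q\in V_{2d}$ equals $2P\cdot H$ for a real tuple $H$ in $V_d$ with $\|H\|_\varphi\lesssim\|q\|_\varphi$.
\end{itemize}
\end{Prop}

\begin{proof}
Call a product $pp^*$ a \emph{norm}. It is the sum of the squares of the real sections $\re p=(p+p^*)/2$ and $\im p=(p-p^*)/2i$. Products of norms are norms. Put
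\[
j=(m+1)(m+2)+1,\quad N=j+m+2,\quad k=\lfloor d/N\rfloor,\quad k'=d-jk.
\]
Then $j$ is odd, $N=(m+2)^2+1$, and $(m+2)k\le k'<(m+2)k+N$.

Apply Lemma~\ref{lem:select}(b) in degree $k$ to each weight $w+\theta_\nu$. Let $g$ be the tuple of all resulting sections $p$ together with their conjugates $p^*$. It has $h=2(m+1)^3$ entries. Since $|p^*|=|p|\circ\sigma$, the conjugates realize the weights $w-\theta_\nu$. Therefore
\begin{equation}\label{eq:g}
|g|\approx e^{k\varphi},\qquad\text{while}\qquad |g_lg_l^*|\lesssim e^{2kw}\quad\text{for every }l.
\end{equation}
Construct $g'$ in the same way in degree $k'$. Put $S=\sum g_lg_l^*$ and $S'=\sum g'_l(g'_l)^*$.

Choose $a_0,\dots,a_m$ from $g$ by Lemma~\ref{lem:select}(a), so that $|a|\approx e^{k\varphi}$. Consider the $2^m$ sections
\[
\ell\ =\ (a_0\pm a_1\pm\dots\pm a_m)/(m+1).
\]
Each has the form $c\cdot g$ with $\|c\|\le1$. The Hermitian matrix $I-c\bar c^T$ is positive semidefinite, so $S-\ell\ell^*$ is a sum of $h$ norms. As $j$ is odd, $(x^j-y^j)/(x-y)$ is the product of a complex binary form and its conjugate. Substituting $x=S$ and $y=\ell\ell^*$, we see that $S^j$ is the norm of $\ell^j$ plus $h$ further norms. Multiply by $S'$ and sum over all choices of signs. This writes
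\[
2^mS'S^j
\]
as a sum of $2^mh(h+1)$ norms of elements of $V_d$, and these elements include all products $g'_l\ell^j$. Let $P$ consist of their real and imaginary parts. It has
\[
2^{m+1}h(h+1)\ =\ 2^m\bigl(8(m+1)^6+4(m+1)^3\bigr)\ \le\ r(m)-m-1
\]
entries. Since $P\cdot P=2^mS'S^j$, part (a) follows from \eqref{eq:g} and its analogue for $g'$.

For (b), we first divide $q$ by $g'$, using Lemma~\ref{lem:L2}(d) with the weight $\varphi$. This is allowed for large $d$, because $(m+2)k'\le d+(m+2)N$. The quotients have degree $2jk+k'$. We then divide $2j$ times by $a$. This is allowed once $k\ge k_0$, because every dividend has degree at least $k+k'\ge(m+3)k$. The result is
\[
q\ =\ \sum_l\sum_{|\alpha|=2j}g'_l\,a^\alpha\,q_{l,\alpha},\qquad q_{l,\alpha}\in V_{k'},\quad \|q_{l,\alpha}\|_\varphi\lesssim\|q\|_\varphi.
\]
By \cite[Corollary 1]{FOS}, the ideal generated by the $2^m$ powers $(x_0\pm x_1\pm\dots\pm x_m)^j$ contains all forms of degree $2j$. Thus $a^\alpha=\sum_\ell\ell^jB_{\alpha,\ell}(a)$, with forms $B_{\alpha,\ell}$ of degree $j$ that depend only on $m$, $\alpha$, and the signs. Consequently
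\[
q\ =\ \sum_{l,\ell}(g'_l\ell^j)\,p_{l,\ell},\qquad p_{l,\ell}\in V_d,\quad\|p_{l,\ell}\|_\varphi\lesssim\|q\|_\varphi.
\]
Take real parts. Since $\varphi$ is $\sigma$-invariant, $\|p^*\|_\varphi=\|p\|_\varphi$ for all $p$, and (b) follows.
\end{proof}

It remains to subtract a small multiple of $P\cdot P$ from $f$, approximate a square root of the difference, and absorb the error into $P$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $1\le K\lesssim1$ be an admissible constant in both parts of Proposition~\ref{prop:P}. Put
\[
\eta^2=\frac{e^{-2d\tau}}{2K},\qquad F=f-\eta^2\,P\cdot P,
\]
with $\eta>0$. By (i), $|F|\le2e^{2dw}$ on $X$. By (ii), $|\eta^2P\cdot P|\le|f|/2$ on $U_\delta$, and $f$ has no zero there. So the function $F/Q^d$ has no zero on $U_\delta$ and is positive on $X(\R)$. Its real logarithm on $X(\R)$ extends uniquely to a holomorphic logarithm $G$ on $U_\delta$, and $G\circ\sigma=\overline G$. Put
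\[
s=Q^{d/2}e^{G/2}\quad(d\text{ even}),\qquad s=Q^{(d-1)/2}e^{G/2}\,(y_0,\dots,y_m)\quad(d\text{ odd}).
\]
This is a tuple of at most $m+1$ real holomorphic sections of $\mathcal O(d)$ over $U_\delta$. It satisfies $s\cdot s=F$ and $|s|\lesssim e^{dw}$.

Let $\chi\colon X\to[0,1]$ be smooth, $\sigma$-invariant, supported in $U_\delta$, and equal to one on $U_{\delta/2}$, with $|d\chi|=O(1/\delta)\lesssim1$. By (iii), $w\le\varphi-3\tau$ outside $U_{\delta/2}$. Lemma~\ref{lem:L2}(b) therefore gives a tuple $p$ in $V_d$ such that $v=\chi s-p$ satisfies
\[
\int|v|^2e^{-2d\varphi}\ \lesssim\ e^{-6d\tau}.
\]
Replacing $p$ by $\re p$ preserves this estimate, so we may take $p$ real. The remainder
\[
q\ =\ F-p\cdot p\ =\ (1-\chi^2)F+2\chi\,s\cdot v-v\cdot v
\]
is a real element of $V_{2d}$. Integrate the moduli of the three terms on the right against $e^{-2d\varphi}$. The first and the last contribute $\lesssim e^{-6d\tau}$. The middle one contributes $\lesssim e^{-3d\tau}$, by the Cauchy--Schwarz inequality and $w\le\varphi$. By Lemma~\ref{lem:L2}(a), $\|q\|_\varphi\lesssim e^{-3d\tau}$. Hence $4K^2\eta^{-2}\|q\|_\varphi\lesssim e^{-d\tau}\le d^{-C_0}$. For large $C_0$ we conclude that
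\begin{equation}\label{eq:small}
4K^2\eta^{-2}\|q\|_\varphi\ <\ 1.
\end{equation}

Use Proposition~\ref{prop:P}(b) to choose real tuples $H_1,H_2,\dots$ successively with
\[
2\eta\,P\cdot H_1=q,\qquad 2\eta\,P\cdot H_i=-\sum_{l=1}^{i-1}H_l\cdot H_{i-l}\quad(i\ge2).
\]
Since $\|H\cdot H'\|_\varphi\le\|H\|_\varphi\|H'\|_\varphi$, induction gives $\|H_i\|_\varphi\le c_{i-1}(K/\eta)^{2i-1}\|q\|_\varphi^i$, where $c_i\le4^i$ is the $i$-th Catalan number. By \eqref{eq:small}, the series $H=\sum H_i$ converges absolutely, and $2\eta P\cdot H+H\cdot H=q$. Therefore
\[
f\ =\ p\cdot p+\eta^2P\cdot P+q\ =\ p\cdot p+(\eta P+H)\cdot(\eta P+H).
\]
This is a sum of at most $r(m)$ squares of real elements of $V_d$.
\end{proof}

\section{The critical width for forms}
In this section, $X=\P^n$, and all constants depend only on $n$.

\begin{Thm}\label{thm:forms}
There is a constant $C$ such that every positive form $f\in\R[x_0,\dots,x_n]$ of degree $2d\ge4$ with $\delta(f)\ge C\sqrt{(\log d)/d}$ is a sum of $r(n)$ squares of real forms of degree $d$.
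\end{Thm}

We obtain the functions required by Theorem~\ref{thm:criterion} by averaging $\log|f|$ over complex matrices close to the identity. A symmetric average gives $w$, and slightly lopsided averages give $w\pm\theta_\nu$.

\begin{Lem}\label{lem:split}
There are constants $A\ge1$ and $c>0$ with the following property. Let $f$ be positive of degree $2d\ge4$ with $\max|f|=1$, put $u=\frac1{2d}\log|f|$, and let $d^{-1/2}\le\delta\le\min\{\delta_0,\delta(f)/5\}$. Then there are functions $w=w\circ\sigma$ and $\theta_{ab}=-\theta_{ab}\circ\sigma$ on $\P^n$, for $0\le a,b\le n$, such that all $w\pm\theta_{ab}$ are weights and
\[
u\le w\ \text{ on }\P^n,\qquad u=w\ \text{ on }U_\delta,\qquad \max_{a,b}|\theta_{ab}|\ge c\,\delta\,t\ \text{ on }\P^n.
\]
\end{Lem}

\begin{proof}
Let $\hat u(z)=\frac1{2d}\log|f(z)|$ on $\C^{n+1}$, so that $u=\hat u-\log\|z\|$. Give the space of complex $(n+1)\times(n+1)$ matrices the Frobenius norm, and let $D=2(n+1)^2$ be its real dimension. For a smooth real function $\kappa$ supported in the ball $\|Z-I\|\le2\delta$, put
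\[
u_\kappa(z)\ =\ \int\hat u(Zz)\,\kappa(Z)\,dZ.
\]
If $\kappa$ is a probability density, then $u_\kappa$ is plurisubharmonic and $u_\kappa(\lambda z)=u_\kappa(z)+\log|\lambda|$. So $u_\kappa-\log\|z\|$ is an $\omega$-psh function on $\P^n$.

We first show that, for $\|z\|=1$,
\begin{equation}\label{eq:mean}
\delta^{-D}\int_{\|Z-I\|\le2\delta}|\hat u(Zz)|\,dZ\ =\ O\bigl(\log(1/\delta)\bigr).
\end{equation}
The plurisubharmonic function $B\mapsto\hat u((I+B)z)$ is at most $\log(1+\|B\|)$. Its mean $\mu(s)$ over the sphere $\|B\|=s$ is a convex function of $\log s$, and therefore has slope at most one. The function vanishes at $B=(z_0-z)\bar z^T$, where $z_0$ is a unit vector with $|f(z_0)|=1$. This matrix has norm at most two, so the Poisson formula on the ball of radius three gives $\mu(3)\ge-O(1)$. Hence $\mu(s)\ge\log s-O(1)$ for $s\le3$. Together with the upper bound, this gives \eqref{eq:mean}.

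For an invertible matrix $\Gamma$, a change of variables gives
\begin{equation}\label{eq:change}
u_\kappa(\Gamma z)\ =\ |\det\Gamma|^{-2(n+1)}\int\hat u(Zz)\,\kappa(Z\Gamma^{-1})\,dZ.
\end{equation}
So $u_\kappa$ is smooth away from the origin. Suppose that $\kappa$ is a probability density with $\kappa=O(\delta^{-D})$ and $|d\kappa|=O(\delta^{-D-1})$. By \eqref{eq:mean} and \eqref{eq:change}, on the unit sphere $u_\kappa$ is $O(\log(1/\delta))$ and its gradient is $O(\delta^{-1}\log(1/\delta))$. Since $\delta\ge d^{-1/2}$, the function $u_\kappa-\log\|z\|$ is then a weight for a suitable $A$.

Fix smooth radial probability densities $\rho_1$ and $\rho_2$, supported in the balls of radius one and two, with $\rho_2>0$ on the closed unit ball. Put $\kappa_l(Z)=\delta^{-D}\rho_l((Z-I)/\delta)$ and $u_l=u_{\kappa_l}$ for $l=1,2$. As $f$ is real, $u_l(\bar z)=u_l(z)$. We define
\[
w\ =\ u_2-\log\|z\|.
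\]
The mean value inequality gives $u\le w$. Let $z=x+iy$ with $\|x\|=1$ and $\|y\|<\delta$. For $\|Z-I\|\le2\delta$ we have $\|Zz-z\|\le3\delta$, hence $t(Zz)\le4\delta/(1-3\delta)<5\delta\le\delta(f)$. So $Z\mapsto\hat u(Zz)$ is harmonic on this ball, and $u=w$ on $U_\delta$.

Let $E_{ab}$ be a matrix unit, and put
\[
\vartheta_{ab}(z)\ =\ \frac{d}{ds}\Big|_{s=0}u_1\bigl(e^{isE_{ab}}z\bigr)\qquad(s\in\R).
\]
This is a function on $\P^n$ with $\vartheta_{ab}\circ\sigma=-\vartheta_{ab}$. Since $|\det e^{isE_{ab}}|=1$, equation \eqref{eq:change} shows that $\vartheta_{ab}=u_{\kappa_{ab}}$ for $\kappa_{ab}(Z)=\frac{d}{ds}\big|_{s=0}\kappa_1(Ze^{-isE_{ab}})$. This kernel has integral zero, is supported in $\|Z-I\|\le\delta$, and satisfies $\kappa_{ab}=O(\delta^{-D-1})$ and $|d\kappa_{ab}|=O(\delta^{-D-2})$. For a small constant $c'>0$, the functions $\kappa_2\pm c'\delta\kappa_{ab}$ are therefore probability densities with the bounds required above. With $\theta_{ab}=c'\delta\,\vartheta_{ab}$, all $w\pm\theta_{ab}$ are weights.

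The lower bound comes from Euler's identity. Represent a point by $z=x+iy$ with $x\perp y$, $\|x\|=1$, and $\|y\|=t\le1$. Write $\zeta=2\,\partial u_1/\partial z=\alpha+i\beta\in\C^{n+1}$. The relation $u_1(\lambda z)=u_1(z)+\log|\lambda|$ gives $\sum\zeta_az_a=1$, so $\|\zeta\|^2\ge1/2$. We have $\vartheta_{ab}(z)=-\im(\zeta_az_b)=-(\alpha_ay_b+\beta_ax_b)$, and hence
\[
\sum_{a,b}\vartheta_{ab}(z)^2\ =\ t^2\|\alpha\|^2+\|\beta\|^2\ \ge\ t^2/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Scale $f$ so that $\max|f|=1$. Take $A$ and $c$ from Lemma~\ref{lem:split}, and $C_0$ from Theorem~\ref{thm:criterion}. Choose $C_1\ge2$ with $cC_1^2\ge6C_0$, and put
\[
\delta=C_1\sqrt{(\log d)/d},\qquad \tau=c\delta^2/6\ \ge\ C_0(\log d)/d.
\]
Let $C\ge C_1/\delta_0$ be so large that $C^2\log2\ge C_0$. Since $\delta(f)\le1$, the hypothesis implies $d\ge C_0$ and $\delta\le\delta_0\,\delta(f)$. So Lemma~\ref{lem:split} applies, and its functions satisfy conditions (i)--(iii) of Theorem~\ref{thm:criterion}.
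\end{proof}

\begin{Cor}\label{cor:powers}
There is a constant $C$ with the following properties.
\begin{itemize}
\item[(a)] A product of positive forms of width at least $\delta\in(0,1]$ is a sum of $r(n)$ squares as soon as its degree is at least $C\delta^{-2}\log(2/\delta)$.
\item[(b)] Let $g$ be a form of even degree $l\ge2$ with $0<\eps\le g\le1$ on the real unit sphere. Then $g^k$ is a sum of $r(n)$ squares for every $k\ge C\,(l/\eps)\log(l/\eps)$.
\end{itemize}
\end{Cor}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:forms}. For (b) it suffices to show that $\delta(g)\ge\sqrt\eps/l$. Let $g(x+ity)=0$, with $x,y$ orthonormal and $t=\tanh b>0$. By the Fej\'er--Riesz theorem, $g(x\cos s+y\sin s)=p(s)\overline{p(\bar s)}$, where $p$ has exponential type at most $l/2$ and $\sqrt\eps\le|p|\le1$ on $\R$. Then $p$ vanishes at $ib$ or $-ib$. Bernstein's inequality gives $|p^{(j)}(0)|\le(l/2)^j$, so $\sqrt\eps\le|p(0)|\le e^{lb/2}-1$. Hence $b\ge(2\log2)\sqrt\eps/l$. Since $\tanh$ is concave and $\tanh(\log2)=3/5$, we get $t\ge\sqrt\eps/l$.
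\end{proof}

\begin{Exm}\label{exm:sharp}
The exponent $1/2$ in Theorem~\ref{thm:forms} cannot be improved. Let $n\ge2$ and $x'=(x_1,\dots,x_n)$, and fix a positive sextic $M(x_0,x')$ that is not a sum of squares \cite{Hilbert}. For $d\ge3$ and $0<\eps\le1$, consider
\[
f\ =\ \bigl(x_0^2+\eps^2\|x'\|^2\bigr)^{d-3}\,M(\eps x_0,x').
\]
A real linear map with condition number $1/\eps$ changes $t$ by a factor of at most $1/\eps$. So $\delta(f)\ge\eps\,\delta(M)$. We claim that $f$ is not a sum of squares when $d\eps^2$ is below a suitable positive constant. This gives examples of width at least $c/\sqrt d$ for all $d\ge3$.

If not, there is a sequence of pairs $(d,\eps)$ with $R=1/(d\eps^2)\to\infty$ for which $f$ is a sum of squares. Substituting $x_0=1$ and $x'=\eps y$, we obtain tuples $p$ of real polynomials of degree at most $d$ with
\[
p\cdot p\ =\ \bigl(1+\eps^4\|y\|^2\bigr)^{d-3}M(1,y).
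\]
For a real unit vector $v$, the vector-valued function $p(sv)\big/\bigl((1-i\eps^2s)^{d-3}(s+i)^3\bigr)$ is bounded and holomorphic in the upper half-plane. On the real axis, its length is bounded by a constant that depends only on $M$. The maximum principle and conjugation give
\[
\|p(sv)\|\ =\ O\bigl(e^{|s|/R}(1+|s|)^3\bigr)\qquad(s\in\C).
\]
Let $p^{[j]}$ be the homogeneous part of $p$ of degree $j$. Cauchy's estimates on the circles $|s|=1$ and $|s|=R$ show that $\|p^{[j]}(v)\|=O(\min\{1,R^{3-j}\})$. So the parts of degree at most three stay bounded, and those of degree four, five, and six tend to zero. The terms of degree at most six in $p\cdot p$ converge to $M(1,y)$, because $d\eps^4\to0$. Hence $\tilde p\cdot\tilde p\to M(1,y)$ for $\tilde p=p^{[0]}+\dots+p^{[3]}$. This is impossible, since the cone of sums of squares of cubics is closed.
\end{Exm}

\section{Forms of large degree on smooth varieties}
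We return to a smooth irreducible real variety $X\subset\P^n$ of dimension $m\ge1$ with $X(\R)\ne\emptyset$.

\begin{Thm}\label{thm:varieties}
For every $\delta_1>0$ there is $d_0=d_0(X,\delta_1)$ such that every positive form $f\in\R[X]_{2d}$ with $d\ge d_0$ and $\delta(f)\ge\delta_1$ is a sum of $r(m)$ squares of forms in $\R[X]_d$.
\end{Thm}

In general there is no group over which to average. Instead, we pass to a limit of the functions $\frac1{2d}\log|f|$ and make it strictly $\omega$-psh without changing it on $X(\R)$. We may assume $\delta_1\le\delta_0$. On $\Omega=U_{\delta_1}$ consider the smooth function
\[
\rho\ =\ -\tfrac12\log|x_0^2+\dots+x_n^2|\ =\ \tfrac12\log\frac{1+t^2}{1-t^2}.
\]

\begin{Lem}\label{lem:strict}
Let $u\le0$ be a $\sigma$-invariant $\omega$-psh function on $X$. Suppose that $u+\rho=\re G$ on $\Omega$, where $G$ is holomorphic and $G\circ\sigma=\overline G$. Then there are $\beta\in(0,1)$ and a bounded $\sigma$-invariant $(1-\beta)\omega$-psh function $w_0\ge u$ that is smooth near $X(\R)$ and satisfies $w_0-u=O(t^2)$ there.
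\end{Lem}

\begin{proof}
Let $\chi\colon X\to[0,1]$ be smooth, $\sigma$-invariant, supported in $\Omega$, and equal to one near $X(\R)$. Choose $M$ with $u>-M$ on the support of $\chi$, and put $u'=\max\{u,-M\}$. For $\lambda\ge1$ and $\eps=\lambda^{-1}e^{-\lambda M}$, define
\[
w_0\ =\ u'+\eps\bigl(e^{-\lambda u'}-\chi\re e^{-\lambda G}\bigr).
\]
Since $|e^{-\lambda G}|=e^{-\lambda(u+\rho)}$ and $\rho\ge0$, we have $w_0\ge u'\ge u$. Near $X(\R)$,
\[
w_0-u\ =\ \eps e^{-\lambda u}\bigl(1-e^{-\lambda\rho}\cos(\lambda\im G)\bigr)\ =\ O(t^2),
\]
because $\rho=O(t^2)$ and $2i\im G=G-G\circ\sigma=O(t)$.

The function $\Phi(s)=s+\eps e^{-\lambda s}$ is convex and increasing on $[-M,\infty)$. Hence $\ddb\Phi(u')\ge-\Phi'(u')\,\omega$ in the sense of currents, that is,
\[
\omega+\ddb\Phi(u')\ \ge\ \eps\lambda e^{-\lambda u'}\omega.
\]
As $\re e^{-\lambda G}$ is pluriharmonic, $\ddb(\chi\re e^{-\lambda G})$ vanishes outside the support of $d\chi$. On that support, $\rho\ge\rho_0$ for some $\rho_0>0$, and the form is at most $C\lambda e^{-\lambda\rho_0}e^{-\lambda u'}\omega$, with $C$ independent of $\lambda$. Choose $\lambda$ with $Ce^{-\lambda\rho_0}\le1/2$. Since $u'\le0$, we obtain $\omega+\ddb w_0\ge\beta\omega$ for $\beta=\eps\lambda/2$.
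\end{proof}

\begin{Lem}\label{lem:odd}
For every $\beta>0$ there are smooth real functions $\theta_1,\dots,\theta_J$ on $X$ and $c>0$ such that $\theta_\nu\circ\sigma=-\theta_\nu$, $\pm\ddb\theta_\nu\le\beta\omega$, and $\max_\nu|\theta_\nu|\ge ct$.
\end{Lem}

\begin{proof}
The matrix-valued function $\Theta(z)=\im(z\bar z^T)/\|z\|^2$ is smooth and odd under $\sigma$. Its norm is $\sqrt2\,t/(1+t^2)$. The closure $Z$ of the cone $\R\cdot\Theta(X)$ is semialgebraic of dimension at most $2m+1\le J$. So the kernel of a general linear map $\pi$ to $\R^J$ meets $Z$ only in the origin. By compactness, $\|\pi\circ\Theta\|$ is at least a positive multiple of $\|\Theta\|$. Take a small multiple of the components of $\pi\circ\Theta$.
\end{proof}

We need three standard facts about $\omega$-psh functions on $X$. Those with maximum zero form a compact subset of $L^1(X)$. If $u_i\to u$ in $L^1$, then $\limsup_i\max(u_i-w)\le\max(u-w)$ for every continuous $w$; this is Hartogs' lemma. For both, see \cite{GZ}. Finally, for every K\"ahler form $\omega'$, every $\omega'$-psh function is a decreasing limit of smooth ones \cite{BK}.

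\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
Suppose that there are counterexamples $f_i$ of degrees $2d_i\to\infty$. Normalize $\max|f_i|=1$, and put $u_i=\frac1{2d_i}\log|f_i|$. After passing to a subsequence, $u_i$ converges in $L^1$ to a $\sigma$-invariant $\omega$-psh function $u\le0$. On $\Omega$ we have $u_i+\rho=\re G_i$, where
\[
G_i\ =\ \frac1{2d_i}\log\frac{f_i}{(x_0^2+\dots+x_n^2)^{d_i}}
\]
is holomorphic on $\Omega$ and real on $X(\R)$. Pluriharmonic functions that converge in $L^1$ converge locally uniformly with all derivatives, and every component of $\Omega$ meets $X(\R)$. So $G_i$ and $u_i$ converge locally uniformly on $\Omega$, and Lemma~\ref{lem:strict} applies to $u$. Take $\beta$ and $w_0$ from that lemma, and $\theta_\nu$ and $c$ from Lemma~\ref{lem:odd}.

Since $w_0-u=O(t^2)$, we can fix $0<\delta<\delta_1$ so small that $w_0$ is continuous on $\overline{U_\delta}$ and
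\[
w_0\ <\ u+\tau\ \text{ on }\overline{U_\delta},\qquad\text{where }\tau=c\delta/6.
\]
Write $w_0$ as a decreasing limit of smooth $(1-\beta)\omega$-psh functions. By averaging we may take them $\sigma$-invariant, and by Dini's theorem they converge uniformly on $\overline{U_\delta}$. Adding a small positive constant to one of them, we obtain a smooth $\sigma$-invariant $(1-\beta)\omega$-psh function $w$ with
\[
u<w\ \text{ on }X,\qquad w<u+\tau\ \text{ on }\overline{U_\delta}.
\]
For large $i$, both inequalities hold with $u_i$ in place of $u$: the first by Hartogs' lemma, and the second by uniform convergence. Outside $U_{\delta/2}$ we have $\max|\theta_\nu|\ge c\delta/2=3\tau$. The functions $w\pm\theta_\nu$ are smooth and $\omega$-psh. Neither they nor $\delta$ and $\tau$ depend on $i$. So all hypotheses of Theorem~\ref{thm:criterion} hold for large $i$, with $A=1$. Hence $f_i$ is a sum of $r(m)$ squares, a contradiction.
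\end{proof}

\begin{Rem}\label{rem:lower}
Let $\delta_1<1$. The positive forms of width greater than $\delta_1$ form an open subset of $\R[X]_{2d}$, which contains $(x_0^2+\dots+x_n^2)^d$. If all of them are sums of $r$ squares, then $r\dim\R[X]_d\ge\dim\R[X]_{2d}$. Letting $d\to\infty$ gives $r\ge2^m$. This is the dimension count of \cite{FOS}.
\end{Rem}

\begin{Cor}\label{cor:products}
Let $\mathcal F$ be a compact set of nonconstant positive forms of bounded degree on $X$. There is an integer $k$ such that every product of at least $k$ elements of $\mathcal F$, with repetitions allowed, is a sum of $r(m)$ squares in $\R[X]$.
\end{Cor}

\begin{proof}
By compactness, the width has a positive lower bound on $\mathcal F$. The same bound holds for all products.
\end{proof}

Positive trigonometric polynomials in several variables are sums of Hermitian squares \cite{Dritschel}, but in general only of polynomials of higher degree. Theorem~\ref{thm:varieties} gives a condition under which the degree is preserved, as it is in one variable.

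\begin{Cor}\label{cor:torus}
For all $m\ge1$ and $\eps>0$ there is $d_0$ with the following property. Let $d\ge d_0$, and let $f$ be a Laurent polynomial in $z_1,\dots,z_m$ with all exponents in $[-d,d]$. Suppose that $f$ is positive on the unit torus and has no zero with $e^{-\eps}<|z_j|<e^{\eps}$ for all $j$. Then $f=\sum_{i=1}^{r(m)}|p_i|^2$ on the unit torus, for polynomials $p_i$ of degree at most $d$ in each variable.
\end{Cor}

\begin{proof}
Let $X$ be the Segre embedding of $(\P^1)^m$, and identify $z_j=e^{is_j}$ with the point $[\cos(s_j/2):\sin(s_j/2)]$ of the $j$-th factor. Then $f$ corresponds to a positive element of $\R[X]_{2d}$ without zeros in a fixed neighborhood of $X(\R)$. On the unit torus, each element of $\R[X]_d$ becomes $e^{-id(s_1+\dots+s_m)/2}$ times a polynomial of degree at most $d$ in each $z_j$. Now apply Theorem~\ref{thm:varieties}.
\end{proof}

\end{document}
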